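\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\F}{\mathcal{F}}
\begin{document}

\title{Efimov effect for every particle number in fraction-dimensional Bose systems with three-body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical bosons with a resonant zero-range three-body interaction are known to show a four-body Efimov effect above the dimension $d_4\approx1.04$. We prove that this is the first member of an infinite cascade. There are critical dimensions $d_4>d_5>d_6>\dots>1$ such that, just above $d_N$, the $N$-body equation has an imaginary scaling exponent and a geometric tower of bound states, while no subsystem has either. We show that $d_5<1.028$ and that $c/(N^2\ln N)\le d_N-1<3/(2N^2)$. Each exponent vanishes at its threshold as $\sqrt{d-d_N}$.
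\end{abstract}

\maketitle

\section{Introduction}
A resonant short-range interaction has no length scale of its own, and the Efimov effect \cite{Efimov,Naidon} is the simplest way for a few particles to generate one. The effect is called genuinely $N$-body when $N$ particles form a geometric tower of levels although none of their subsystems does. Few examples with $N>3$ are known. Three or four heavy fermions with a light atom provide them in narrow intervals of the mass ratio \cite{Castin,Bazak}, and so do five one-dimensional bosons at a four-body resonance \cite{NishidaSon}. We know of no fixed interaction for which such a sequence has been shown to continue indefinitely.

The spatial dimension is another parameter that switches the effect on and off. For three bosons with pair forces it exists in $2.30<d<3.76$ \cite{Nielsen}, and the edges of this window have been studied in detail \cite{Mohapatra,Rosa}. Hryhorchak and Pastukhov \cite{HP} considered bosons with a purely three-body contact force in $1<d<2$. They obtained the four-body exponent exactly and found it to be imaginary for $d>d_4\approx1.04$. The four-body spectrum was later examined in a two-channel model \cite{Polkanov}. At $d=2$ it turns into the semisuper Efimov spectrum \cite{Nishida17}, and the existence of infinitely many levels there has recently been proved \cite{Rau}.

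Much less is known beyond four particles. The five-body equation was written down in Ref.~\cite{HP} but not solved. An ansatz built on the four-body amplitude led to the conjecture that pentamers follow the tetramers and need no parameter of their own. The range $1<d<d_4$, where there are no Efimov tetramers to follow, remained unexplored.

In the present paper we treat all $N$ at once and show that this range contains a genuine $N$-body Efimov effect for every $N\ge5$. The usual variational arguments are not available for general $N$, because continuation in $d$ produces states of negative norm \cite{Hogervorst}. We use instead the fact that each multiple-scattering diagram is an integral of a Gaussian determinant to the power $-d/2$, and so is positive for all real $d$. Similar expansions describe the moments of directed polymers \cite{CSZ19}, where correlation inequalities give lower bounds \cite{CSZ23}. Lattice correlation inequalities for Gaussian mixtures were used in Ref.~\cite{Sellke}.

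\section{Problem statement}
We consider $N$ bosons with the potential $g_3\delta({\bf r}_{ij})\delta({\bf r}_{ik})$ acting in every triple and tuned to resonance. We set $\hbar=m=1$ and $\epsilon=d-1\in(0,1)$. As in Ref.~\cite{HP}, the model is defined by continuing its diagrams in $d$. The letter $c$ denotes positive constants, which may depend on $N$ and $d$ unless stated otherwise.

\subsection{Three-body limit}
The internal motion of a triple is $2d$-dimensional. At resonance and at energy $-E$, its inverse $t$-matrix is, up to sign, $\int_0^\infty dt\,(2\pi t)^{-d}(1-e^{-Et})=(2\pi)^{-d}|\Gamma(-\epsilon)|E^\epsilon$. Each trimer line therefore contributes the positive factor
\begin{equation}\label{tmat}
\frac{(2\pi)^dE^{-\epsilon}}{|\Gamma(-\epsilon)|}=(2\pi)^d\kappa\int_0^\infty du\,u^{\epsilon-1}e^{-Eu},\qquad \kappa=\frac{\epsilon\sin\pi\epsilon}{\pi}.
\end{equation}

\subsection{Equation for $N$ particles}
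One Cartesian component of the relative coordinates lives in $X=\{x\in\mathbb R^N:\sum x_i=0\}$. Put $r=\dim X$ and $n=r-2$. The internal coordinates of a triple $\sigma$ form a plane $X_\sigma$ with projector $P_\sigma$, and $Q_\sigma=1-P_\sigma$. For two triples sharing two, one or no particles, the cosines of the principal angles between their planes are
\begin{equation}\label{angles}
(1,\tfrac13),\qquad(\tfrac23,0),\qquad(0,0).
\end{equation}

Let $h(\sigma,C)$ be the average of the Faddeev amplitude of $\sigma$ over a centered Gaussian with covariance $C>0$ on $X_\sigma^\perp$. We write $A=C^{-1}$, and $c_1$ for the least eigenvalue of $C$. A trimer line of duration $u$ followed by a free flight of duration $t$ changes the covariance to $M$. Contact of the next triple $\tau$ then gives the factor $(2\pi)^{-d}D^{-d/2}$ and the covariance $C'=A'^{-1}$ on $X_\tau^\perp$, where
\begin{equation}\label{step}
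M=C+uQ_\sigma+t,\qquad D=\det\nolimits_{X_\tau}(P_\tau MP_\tau),\qquad A'=Q_\tau M^{-1}Q_\tau .
\end{equation}
The homogeneous Faddeev equation at energy $-E$ becomes
\begin{equation}\label{STM}
h=L_Eh,\qquad (L_Eh)(\sigma,C)=\kappa\sum_{\tau\ne\sigma}\int_0^\infty\!\!du\int_0^\infty\!\!dt\;u^{\epsilon-1}e^{-E(u+t)}D^{-d/2}h(\tau,C').
\end{equation}
This is the Schwinger-parameter form of the diagrams, so it makes sense for real $d$. We write $L=L_0$ and $v=u+t$. From Eq.~(\ref{angles}), $\|Q_\tau P_\sigma\|^2\ge8/9$, and hence
\begin{equation}\label{basic}
D\det C'=t^2\det(C+v),\qquad D\ge\tfrac89\,t\,(c_1+v),\qquad \frac8{9t}\le\|A'\|\le\frac1t .
\end{equation}

To separate the overall scale, define
\[
W_\eta(C)=(\det A)^{d/4}(\tr A)^{-(\epsilon+\eta)/2},\qquad \theta=\frac{nd}4-\frac\epsilon2,\qquad a=\theta+\epsilon=\frac{rd-2}4 .
\]
The function $W_\eta$ has degree $-\theta+\eta/2$ in $C$. Up to constants, $W_0$ is the norm of the Gaussian dual to the diagonal Faddeev form $\int q^{2\epsilon}|\xi(q)|^2dq$. We therefore call $h$ \emph{admissible} if $|h|\le cW_0$. An \emph{Efimov exponent} is a number $s>0$ for which $h=Lh$ has a nonzero admissible solution of degree $-\theta+is/2$. A \emph{bound-state solution} is a nonzero admissible solution with $E>0$ and $|h|\le c(\det C)^{-d/2}$, which is the decay produced by an integrable amplitude.

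The operator $K_\eta=W_\eta^{-1}LW_\eta$ acts on functions of the \emph{shape}, i.e.\ of $(\sigma,C)$ modulo scale. Its kernel is
\begin{equation}\label{kernel}
\kappa u^{\epsilon-1}\big[t^2D\det(1+vA)\big]^{-d/4}\Big(\frac{\tr A}{\tr A'}\Big)^{(\epsilon+\eta)/2}.
\end{equation}
For $\tr A=1$ and $b=(2-d)/4$, Eq.~(\ref{basic}) bounds its modulus by
\begin{equation}\label{major}
c\,\kappa\,u^{\epsilon-1}t^{b-1+\re\eta/2}(1+v)^{-d/2},
\end{equation}
with $c$ uniform in $d$. This is integrable for $|\re\eta|<2b$. For real $\eta$ let
\[
\lambda_N(\eta,d)=\lim_{m\to\infty}\big(\sup K_\eta^m1\big)^{1/m},\qquad\lambda_N(d)=\lambda_N(0,d),\qquad\lambda_3=0 .
\]
For $N\ge4$ this limit is positive, as one sees by keeping only long flights. By H\"older's inequality $\ln(\lambda_N/\kappa)$ is convex in $(\eta,d)$, so $\lambda_N$ is continuous. By Eq.~(\ref{major}), $\lambda_N(d)\le c\kappa\Gamma(\epsilon)\to0$ as $d\to1$. We define
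\[
d_N=\inf\{d>1:\lambda_N(d)\ge1\}>1 .
\]

Keep only the triples avoiding particle $N$, and send the variance of its distance from the others to infinity. Fatou's lemma then gives $\lambda_{N-1}(d)\le\lambda_N(d)$, so $d_N\le d_{N-1}$. For $d<d_N$, any admissible solution with $E\ge0$ obeys $|h|\le cL^mW_0\to0$. Thus there is neither an Efimov exponent nor a bound-state solution below $d_N$.

We shall prove the following for every $N\ge5$.
\begin{itemize}
\item[(i)] The thresholds are strictly ordered, $d_N<d_{N-1}$, and $d_5<1.028$.
\item[(ii)] With an absolute constant $c$,
\begin{equation}\label{largeN}
\frac{c}{N^2\ln N}\le d_N-1\le\frac{N-3}{4\binom N3-N+1}<\frac3{2N^2}.
\end{equation}
\item[(iii)] In a nonempty interval $d_N<d<d_N+\delta_N<d_{N-1}$ there is a Bose-symmetric Efimov exponent $s_N\sim\gamma_N\sqrt{d-d_N}$, with $\gamma_N>0$. For any $E_*>0$ there are bound-state solutions with a common short-distance behavior and binding energies
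\begin{equation}\label{tower}
E_l=E_*e^{-2\pi l/s_N},\qquad l\in\mathbb Z .
\end{equation}
No system of fewer particles has an Efimov exponent or a bound-state solution in this interval.
\end{itemize}

\subsection{Atom-trimer sector}
For $N=4$, $C$ is a number. With $w=C+u$ one has $D=t(t+8w/9)$ and $C'=t^2(w+t)/D$. After $t$ is scaled by $w$, the $u$ integral is a beta function and the $t$ integral is Euler's hypergeometric integral. The result is
\begin{equation}
\lambda_4(\eta,d)=3\Big(\frac98\Big)^{\epsilon}\frac{\Gamma(b-\frac\eta2)\Gamma(b+\frac\eta2)}{|\Gamma(1-d)|\,\Gamma(\frac d2)}\;{}_2F_1\Big(b-\frac\eta2,b+\frac\eta2;\frac d2;\frac19\Big).
\end{equation}
The condition $\lambda_4=1$ is the algebraic equation of Ref.~\cite{HP}. Our $d_4$ is therefore the threshold $\approx1.04$ found there.

\subsection{Sums over histories}
Iterating $L$ generates \emph{histories}. A history is a sequence of time intervals, or \emph{runs}, of lengths $u_i$, labeled by triples $\sigma_i\ne\sigma_{i+1}$ and separated by free flights. Let $x(t)$ be a Brownian motion in $X$ with $x(0)=0$. Let $G$ be the covariance matrix of the vectors $P_{\sigma_i}x$ taken at both ends of every run. Successive conditioning gives $\det G=\prod_iD_iu_i^2$, so the weight of a history is
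\begin{equation}\label{history}
\prod_i\kappa u_i^{\epsilon-1}D_i^{-d/2}=(\det G)^{-d/2}\prod_i\kappa u_i^{2\epsilon}.
\end{equation}
We call such a history \emph{open}. It is \emph{closed} if the vector $x(T)$ at a final time $T$ is also included in $G$.

Let $\Omega_m(\ell_0,\ell)$ be the total weight of closed histories with $m+1$ runs, first flight $\ell_0$ and last flight $\ell$. It is symmetric by time reversal and homogeneous of degree $-2-2a$. Its Mellin transform is
\begin{equation}\label{Rm}
R_m(\eta)=\int_0^\infty\!d\ell\,\ell^{a+\eta/2}\Omega_m(1,\ell)=\sum_\sigma(L^mf_\eta)(\sigma,1),\qquad
f_\eta(C)=\kappa\iint\frac{du\,d\ell\;u^{\epsilon-1}\ell^{a+\eta/2-d}}{\det(C+u+\ell)^{d/2}} .
\end{equation}
The substitution $\ell\to1/\ell$ and the inequality $\ell^{\eta/2}+\ell^{-\eta/2}\ge2$ give, for all real $\eta$,
\begin{equation}\label{even}
R_m(\eta)=R_m(-\eta)\ge R_m(0).
\end{equation}
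Applying $(c_j\ell)^{1/2}\le c_j+\ell$ to all eigenvalues $c_j$ of $C$ except $c_1$ reduces $f_\eta/W_\eta$ to the integral of (\ref{major}). Hence $f_\eta\le cW_\eta$ for $|\eta|<2b$, and $R_m(\eta)\le c\sup K_\eta^m1$.

\subsection{Two atoms $+$ one trimer}
For $N=5$ a variational bound survives. Write $\sum_\sigma(L^mf)(\sigma,1)=\int f\,d\mu_m$, with positive measures $\mu_m$. Cutting a closed history at one run gives
\[
R_{i+j}(0)=\sum_\sigma\iint\mu_i(\sigma,dC)\,\mu_j(\sigma,d\bar C)\,k(C,\bar C),\qquad
k=\kappa\iint\frac{du\,d\ell\;u^{\epsilon-1}\ell^{-1/2}}{\det(C+\ell\bar C+u)^{d/2}} .
\]
For $2\times2$ matrices and $d>1$ one has the Wishart integral $(\det C)^{-d/2}=c\int_{S>0}e^{-\tr SC}(\det S)^{(d-3)/2}dS$. Integrating over $u$, $\tr S$ and $\ell$, we find
\[
k(C,\bar C)=c\int_{S>0,\ \tr S=1}dS\,\frac{(\det S)^{(d-3)/2}}{\sqrt{\tr SC}\,\sqrt{\tr S\bar C}} .
\]
This kernel is positive semidefinite, so $R_m^2\le R_0R_{2m}$ at $\eta=0$. Iteration yields $\lambda_5(d)\ge R_1(0)/R_0(0)$.

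To evaluate the ratio, note that $f_0(C)\propto\int d\ell\,\ell^{d-3/2}\det(C+\ell)^{-d/2}$. At $C=1$ the $u$ integral in $Lf_0$ factors out as $B(\epsilon,\frac12)$ and leaves $M=Q_\sigma+t$. In terms of the cosines $\chi_1,\chi_2$ of Eq.~(\ref{angles}),
\[
D\det(C'+\ell)=\det(t+Q_\sigma+\ell Q_\tau)=\prod_{j=1,2}\big[(t+1)(t+\ell)-\chi_j^2\ell\big].
\]
Six triples share two particles with $\sigma$, and three share one. Substituting $x=1/(1+t)$ and $y=\ell/(t+\ell)$ gives
\begin{equation}\label{five}
\lambda_5(d)\ge\sin(\pi\epsilon)\Big\langle6\big[(1-xy)(1-\tfrac19xy)\big]^{-d/2}+3\big(1-\tfrac49xy\big)^{-d/2}\Big\rangle ,
\end{equation}
where $x,y$ are independent with the beta distribution of parameters $(d-\frac12,\frac12)$.

The average increases with $d$, so it may be bounded at $d=1$. There $\langle xy\rangle=\frac14$, and $\langle(1-xy)^{-1/2}\rangle=\sum_k\binom{2k}{k}^364^{-k}=\pi/\Gamma(\frac34)^4>1.39$. The average thus exceeds $6\times1.39+3\times\frac{19}{18}>11.5$. Since $11.5\sin(0.028\pi)>1$,
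\begin{equation}\label{d5}
d_N\le d_5<1.028\qquad(N\ge5).
\end{equation}

\section{Cascade of critical dimensions}
For a set $\F$ of triples, let $Z_\F(T)$ be the total weight of open histories whose runs lie in $[1,T]$ and have labels in $\F$. The empty history has weight one. We write $Z_k$ when $\F$ consists of all triples of $k$ particles. Three facts are proved in the Appendix.
\begin{itemize}
\item[(A)] Let $\lambda_N(d_0)>\lambda_{N-1}(d_0)$. Near $(0,d_0)$, $\lambda_N(\eta,d)$ extends to an analytic function, even in $\eta$, with $\partial_\eta^2\lambda_N(0,d_0)>0$. It is an eigenvalue of $K_\eta$. The eigenfunction $g_\eta$ is Bose symmetric, analytic in the parameters, and positive for real $\eta$. It is bounded and holomorphic in the sector $-\re C<\operatorname{Im}C<\re C$. If $\eta$ is real and $\lambda_N(\eta,d)=1$, then $\sum_mR_m(\eta)=\infty$.
\item[(B)] For $\epsilon<\frac12$ and any sets of triples, $Z_\F Z_{\F'}\le Z_{\F\cup\F'}Z_{\F\cap\F'}$.
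\item[(C)] Let $N\ge5$. If (i) and the upper bound in (ii) hold, then $\lambda_N'(d_N)>0$.
\end{itemize}

\subsection{Ordering of the thresholds}
The idea is that $Z_N$ cannot grow faster than $T^{a_N}$ below $d_N$, where $a_N=[(N-1)d-2]/4$. Fact (B) then keeps $Z_{N-1}$ a finite distance away from its own critical growth.

Let $d<d_N$. A first run starting at time $t$ carries the factor $t^{-d}$ and the covariance $C=t$. The last run contributes at most $\kappa T^\epsilon/\epsilon$. All covariances obey $C\le T$, which implies $1\le cT^\theta W_0(C)$. Since $\sum_mL^mW_0\le cW_0$,
\begin{equation}\label{Zup}
Z_N(T)\le1+cT^{\theta+\epsilon}\int_1^\infty dt\,t^{-d-\theta}\le cT^{a_N}.
\end{equation}

Next we use Shearer's counting argument (see Ref.~\cite{Madiman}). Order the triples, and let $\Delta_\sigma$ be the increase of $\ln Z$ when $\sigma$ is added to all its predecessors. By (B), $\ln Z_\F\le\sum_{\sigma\in\F}\Delta_\sigma$, with equality for the full set. We sum this once over single triples. We sum it again over the $N$ sets that omit one particle, which contain each triple $N-3$ times. This gives
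\begin{equation}\label{shearer}
Z_3^{\binom N3}\le Z_N,\qquad Z_{N-1}^N\le Z_N^{N-3}.
\end{equation}
Therefore $Z_{N-1}(T)\le cT^{a'}$ with $a'=(N-3)a_N/N$, and
\begin{equation}\label{margin}
a_{N-1}-a'=\frac{(2N-3)d-6}{4N}>\frac1{4N}\qquad(N\ge5).
\end{equation}

We now relate $Z$ to the closed histories, for any particle number. Let $\omega(x)$ be the density of open histories with first contact at time $1$ and last contact at time $x$. By scale invariance, $Z(T)=1+\int_1^T\omega(x)\ln(T/x)\,dx$.

A Brownian bridge on $[0,T]$ can be written as $x(\phi(t))/\sqrt{\phi'(t)}$ with $\phi(t)=t/(T-t)$. In Eq.~(\ref{history}), each end of a run then gains $\phi'^{\,d}$ from the determinant and $\phi'^{-\epsilon}$ from $u^{2\epsilon}$. Their product is the Jacobian $\phi'$. Closed histories are thus mapped onto open ones, up to the factor $T^{-rd/2}$. With the runs spanning $[1,1+y]$,
\[
\sum_mR_m(\eta)=\iint dy\,d\ell\;\ell^{a+\eta/2-2}\,T^{1-2a}\,\omega(x),\qquad T=1+y+\ell,\quad x=\frac{(1+y)(y+\ell)}{\ell}.
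\]
Here $\partial x/\partial y\ge T/\ell$ and $T^2\ge\max(1,x\ell,\ell^2)$. For small real $\eta$ it follows that
\begin{equation}\label{RZ}
\sum_mR_m(\eta)\le\int_1^\infty\!dx\,\omega(x)\int\frac{d\ell}{\ell}\,\ell^{\eta/2}\min(\ell^a,x^{-a},\ell^{-a})
\le c\int_1^\infty\!dx\,\omega(x)\,x^{-a+|\eta|/2}(1+\ln x).
\end{equation}
The sum is therefore finite if $Z(T)\le cT^{a'}$ and $|\eta|<2(a-a')$.

We prove $d_N<d_{N-1}$ by induction. Fact (A) applies to $N-1$ particles at $d_{N-1}$. For $N=5$ this is because $\lambda_3=0$, and for $N>5$ it follows from the induction hypothesis. As $d$ increases to $d_{N-1}$, the equation $\lambda_{N-1}(\eta,d)=1$ then has a real root $\eta(d)\to0$. At this root the $(N-1)$-body sum $\sum_mR_m(\eta)$ diverges. If $d_N=d_{N-1}$, Eqs.~(\ref{margin}) and (\ref{RZ}) make the same sum finite for all such $d$ close to $d_{N-1}$. This contradiction, together with Eq.~(\ref{d5}), proves (i).

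\subsection{Many-particle limit}
A single triple has $Z_3(T)=1+(\kappa/\epsilon)\int_1^Tt^{-d}(T-t)^\epsilon dt\ge cT^\epsilon$. Equations (\ref{Zup}) and (\ref{shearer}) then require
\begin{equation}\label{count}
\tbinom N3\,\epsilon\le a_N
\end{equation}
for $d<d_N$, and by continuity at $d_N$. This is the upper bound in (ii).

For the lower bound it suffices to take $N$ large. Constants in this subsection are absolute unless they carry an index. Set $d=d_N$, $\beta=1/\ln N$, $q=d-2\beta\in(\frac12,1)$ and $U=(\det C)^{-\beta}$. Choose $\eta$ so that $\theta-\eta/2=n\beta$. Applying $c_j^\beta\ell^{d/2-\beta}\le(c_j+\ell)^{d/2}$ for $j\ge2$ gives $f_\eta\le c_NU$. By (A) and Eq.~(\ref{even}), $\sum_mR_m(\eta)=\infty$. Hence $\sup LU/U\ge1$, where
\[
\frac{LU}{U}=\kappa\sum_{\tau\ne\sigma}\iint du\,dt\;u^{\epsilon-1}t^{-2\beta}D^{-q/2}e^{-\beta\varphi(v)},\qquad\varphi(v)=\ln\det(1+vA).
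\]
There are $O(N^2)$ triples that meet $\sigma$. By Eq.~(\ref{basic}), each contributes at most
\[
c\kappa\iint du\,dt\,u^{\epsilon-1}t^{-d/2-\beta}(1+v)^{-d/2}\le c\epsilon/\beta .
\]

For a triple disjoint from $\sigma$ one has $D^{-1/2}\le\frac12\tr P_\tau(C+v)^{-1}$. The mean of $P_\tau$ over these triples is $2/(n-1)$ times a projector. By concavity, the mean of $D^{-q/2}$ is at most $[\varphi'(v)/(n-1)]^q$. These triples together contribute at most
\[
c\,\epsilon N^{3-q}\int_0^\infty\frac{dv}{v}\,(v\varphi')^qe^{-\beta\varphi}\le c\,\epsilon N^{3-q}\Big(\frac1q+\frac2\beta\Big).
\]
Here we used $v\varphi'\le v\tr A$ for $v\tr A\le1$. For larger $v$ we used $v\varphi'\ge\frac12$, which gives $(v\varphi')^q\le2v\varphi'$. Since $N^{3-q}\le e^2N^2$, we obtain $1\le c\,\epsilon N^2\ln N$. This completes (ii).

\subsection{Exponents and bound states}
By (i), fact (A) holds at $d_N$. Together with (C) it gives
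\[
\lambda_N(\eta,d)=1+\alpha_1(d-d_N)+\alpha_2\eta^2+\dots,\qquad\alpha_1,\alpha_2>0 .
\]
Apply the implicit function theorem to $\lambda_N=1$ in the real variable $\eta^2$. Just above $d_N$ it yields $\eta=\pm is$ with $s=s_N\sim\sqrt{\alpha_1(d-d_N)/\alpha_2}$. The function $h=W_{is}g_{is}$ is admissible and solves $h=Lh$, so $s_N$ is an Efimov exponent.

In integer dimensions one passes to negative energy by multiplying the zero-energy amplitude by a Macdonald function of the hyperradius \cite{Werner}. The same operation can be done on Gaussians for real $d$. For $\ell>u+t$ put $\ell_1=\ell-u$, $\ell_2=\ell_1-t$ and
\[
\tilde C=\ell^{-1}-(C+\ell)^{-1},\qquad\tilde u=\ell_1^{-1}-\ell^{-1},\qquad\tilde t=\ell_2^{-1}-\ell_1^{-1}.
\]
Applied to these variables, Eq.~(\ref{step}) gives $\tilde M^{-1}=\ell_2^2M^{-1}+\ell_2$. Therefore
\[
\tilde C'=\ell_2^{-1}-(C'+\ell_2)^{-1},\qquad
\tilde D=\frac{D\det(C'+\ell_2)}{\ell_1^2\ell_2^2\det(C+\ell)},\qquad
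d\tilde u\,d\tilde t=\frac{du\,dt}{\ell_1^2\ell_2^2}.
\]
Insert this into $h(\tilde C)=(Lh)(\tilde C)$. The powers of $\ell_1$ cancel, and $H(\ell,C)=\ell^{\epsilon-1}\det(C+\ell)^{-d/2}h(\tilde C)$ satisfies
\[
H(\ell,C)=\kappa\sum_{\tau\ne\sigma}\iint_{u+t<\ell}du\,dt\,u^{\epsilon-1}D^{-d/2}H(\ell-u-t,C').
\]
Its Laplace transform therefore solves Eq.~(\ref{STM}). By the homogeneity of $h$, this transform is
\begin{equation}\label{hE}
h_E(C)=\int_0^\infty d\ell\,\ell^{-1-is}e^{-E\ell}\,\Phi(\ell),\qquad\Phi(\ell)=\det(1+C/\ell)^{-d/2}\,h\big((A+1/\ell)^{-1}\big).
\end{equation}

Admissibility of $h$ gives $|\Phi|\le c\ell^a(\det C)^{-d/2}$, so $h_E$ has the required decay. With $\ell_0=\|C\|$, it also gives $|\Phi|\le cW_0\,(\ell/\ell_0)^{d/4}$ for $\ell\le\ell_0$. For $\ell\ge\ell_0$, Cauchy's estimate in the sector gives $\Phi=h(C)+O(W_0\ell_0/\ell)$. These bounds and (\ref{major}) justify the exchange of integrations. They also show that $h_E$ is admissible and that, as $E\|C\|\to0$,
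\begin{equation}\label{short}
h_E=\Gamma(-is)E^{is}h+h_-+o(W_0),\qquad
h_-=\frac{\ell_0^{-is}}{is}\,h+\int_0^\infty d\ell\,\ell^{-1-is}\big[\Phi-h\,{\bf 1}_{\ell>\ell_0}\big].
\end{equation}

The function $h_-$ is independent of $E$ and has degree $-\theta-is/2$. It is nonzero for small $s$, since its first term grows as $1/s$ while the second stays bounded. Equation (\ref{short}) thus contains two independent log-periodic waves, and $h_E\ne0$. As usual in a zero-range model \cite{Danilov}, their relative phase must be supplied as an $N$-body parameter. The solutions $h_E$ and $h_{E_*}$ have the same phase exactly when $(E/E_*)^{is}=1$. This is Eq.~(\ref{tower}). Since $d<d_k$ for $4\le k<N$, and the trimer is at threshold, (iii) follows.

\section{Summary}
We have shown that a single resonant three-body interaction produces a genuine Efimov effect for every particle number. The critical dimensions decrease strictly and approach one as $N^{-2+o(1)}$. In particular, five bosons become Efimovian below $d=1.028$, where four do not. There they have an exponent and a short-distance parameter of their own, so the picture of pentamers attached to tetramers does not exhaust the five-body sector. Moreover, every $d>1$ lies above $d_N$ once $N\ge\max\{5,\sqrt{3/[2(d-1)]}\}$.

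The results concern the dimensionally continued zero-range equation. We have not treated finite-range potentials or shown that the towers contain all bound states. We also leave open whether each tower persists up to $d_{N-1}$, and whether the energy ratio proposed in Ref.~\cite{HP} holds for $d>d_4$. The growth $\ln E_N\propto N^2$ of one-dimensional droplet energies \cite{Sekino} suggests that the logarithm in Eq.~(\ref{largeN}) can be removed.

\section{Appendix}
Here we prove (A), (B) and (C). A \emph{cluster family} consists of all triples lying within the members of a collection of disjoint blocks of particles. The definitions of Sec.~II apply to it with $X$ replaced by the span of its planes. We denote its growth rate by $\lambda_\F$, and call it \emph{gapped} if, at $\eta=0$, $\lambda_\F$ is positive and exceeds the rate of every cluster subfamily with a smaller span.

\subsection{Uniform estimates}
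The kernel of $K_\eta^m$ along a history starting from $C$ is
\begin{equation}\label{wm}
w_m(C)=\prod_i\kappa u_i^{\epsilon-1}\cdot\Big[\prod_iD_i\Big]^{-d/4}\Big[\det C_m\prod_iD_i\Big]^{-d/4}(\det C)^{d/4}\Big(\frac{\tr A}{\tr A_m}\Big)^{(\epsilon+\eta)/2}.
\end{equation}
Up to powers of the $u_i$, both square brackets are covariance determinants $\det(G_0+JCJ^T)$, with $G_0\ge0$ and $J$ independent of $C$. Such a determinant is increasing in $C$. It grows by at most $\varrho^n$ when $C$ is multiplied by $\varrho\ge1$. Also, $\tr A_m$ is comparable to $1/t_m$. Hence the values of $K_\eta^m1$ at two given shapes with the same $\sigma$ are comparable uniformly in $m$, for real $\eta$. We refer to this as the Harnack inequality.

Let $\mathcal S$ be the sector in (A). It consists of the complex symmetric matrices with numerical range in $|\arg z|<\pi/4$. Inversion, compression and the addition of nonnegative real matrices preserve this property, so the step (\ref{step}) preserves $\mathcal S$. Let $\mathcal H$ be the Banach space of bounded, holomorphic, scale-invariant functions of $(\sigma,C)$ with $C\in\mathcal S$.

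For complex symmetric $G$ with $\re G>0$ one has $|\det G|\ge\det\re G$. In $\mathcal S$, the quantities $|\det C|$ and $|\tr C^{-1}|$ are comparable to their values at $\re C$, and $|\tr A_m|$ is still comparable to $1/t_m$. Consequently
\begin{equation}\label{cplx}
|w_m(C;\eta)|\le c_0\,w_m(\re C;\re\eta),
\end{equation}
where $c_0\ge1$ is independent of $m$ and locally uniform in the parameters. The spectral radius of $K_\eta$ on $\mathcal H$ is thus at most $\lambda_\F(\re\eta,d)$. By (\ref{major}), $K_\eta$ is norm-analytic in $(\eta,d)$.

\subsection{Separated clusters}
We next control the degenerate shapes, in the spirit of the Hunziker--van Winter--Zhislin theorem. Compactify the shapes to $\{A\ge0,\ \tr A=1\}$. The matrix $B=M^{-1}=P_\sigma/t+A(1+vA)^{-1}$ extends continuously, and so does $A'$. Extend $1/D$ as the decreasing limit obtained from $B+\delta$ as $\delta\downarrow0$. The kernel (\ref{kernel}) is then upper semicontinuous. By (\ref{major}), so is $K_0^m1$.

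For singular $A$, the range $X'$ of $B$ is a proper subspace of $X$. The factor $1/D$ vanishes unless $X_\tau\subset X'$, and such steps preserve $X'$. The allowed triples form a cluster family $\F'$ with span $X''\subset X'$.

The marginal covariance on $X''$ evolves by the rule (\ref{step}) for $\F'$, with the same $D$. The conditional covariance of the remaining directions of $X'$, given $X''$, grows during propagation and is unchanged by contacts. It can therefore only reduce the factor $(\det C/\det C_m)^{d/4}$ in Eq.~(\ref{wm}). After the first step, the traces in both systems are comparable to $1/t_i$. On singular shapes we thus have
\[
K_0^m1\le c\max_{\F'}\sup K_{0,\F'}^{m-1}1 .
\]

Let $\F$ be gapped, and write $\lambda=\lambda_\F$ and $K=K_\eta$. By the last bound and semicontinuity, there are an integer $p$ and a compact set $Y$ of nonsingular shapes such that
\begin{equation}\label{gap}
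K^p1\le\frac{\lambda^p}{4c_0}\quad\text{outside }Y.
\end{equation}
Choosing $p$ with room to spare makes this hold for all real $(\eta,d)$ near $(0,d_0)$.

\subsection{Leading eigenvalue}
Let $\re C\in Y$, and restrict all $u_i,t_i$ to a large compact subset of $(0,\infty)$. The omitted part of $K^p$ is arbitrarily small, and $C_p$ stays in a compact set $\mathcal Z\subset\mathcal S$. With Eqs.~(\ref{cplx}) and (\ref{gap}) this gives
\[
\|K^pg\|\le\tfrac13\lambda^p\|g\|+c\sup\nolimits_{\mathcal Z}|g| .
\]
By Montel's theorem, the image of the unit ball is covered by finitely many balls of radius $\frac34\lambda^p$. Such a covering radius bounds the essential spectral radius \cite{Nussbaum}. The resolvent of $K$ is therefore meromorphic near $|z|=\lambda$, and its poles have finite rank.

The series $\sum_mz^{-m-1}K^m1$ has positive coefficients at real shapes, so by Pringsheim's theorem it has a pole at $\lambda$. Its leading Laurent coefficient is a nonzero eigenfunction $g\ge0$. The Harnack inequality and the eigenvalue equation give $g>0$ at every real shape.

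We need a maximum principle. Let $f$ be real, bounded and continuous on real shapes, with $Kf\ge\lambda f$. Put $\mu=\max_Yf/g$ and $F=f-\mu g$. Then $F\le0$ on $Y$, and Eq.~(\ref{gap}) gives $F\le\frac14\sup F_+$ elsewhere. So $F\le0$ everywhere. At any zero of $F$ we must have $Kf=\lambda f$, and $F$ must vanish at all shapes reached from it in one step. Letting $t\to\infty$ and repeating once shows that $F(\tau,1)=0$ for all $\tau$.

Applied to $\pm f$, this principle shows that every eigenfunction at $\lambda$ is a multiple of $g$. It also excludes $Kf=\lambda f+g$. Thus $\lambda$ is algebraically simple, and $\lambda$ and $g$ continue analytically in $(\eta,d)$ \cite{Kato}. Permutations preserving $\F$ act on $g$ by a character. This character is trivial because $g>0$ at real $\eta$.

Let $\nu$ be the left eigenfunctional with $\nu(g)=1$. It is positive, being obtained from $(z-\lambda)(z-K)^{-1}$ as $z\downarrow\lambda$, and so $\nu(1)>0$. The function $f=f_\eta/W_\eta$ lies in $\mathcal H$ and is positive, so $K^p1\le\frac14\lambda^p+cf$. Applying $\nu$ gives $\nu(f)>0$. Therefore
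\begin{equation}\label{pole}
\sum_mz^{-m}R_m(\eta)\ \text{ converges for }z>\lambda\text{ and diverges at }z=\lambda .
\end{equation}
By Eq.~(\ref{even}), $\lambda$ is even in $\eta$.

Suppose that $\lambda$ were constant in $\eta$. For small real $s\ne0$ we would have $K_0|g_{is}|\ge\lambda|g_{is}|$. The maximum principle forces equality at some shape. There the phase of $(\tr A')^{-is/2}g_{is}(\tau,C')$ must be independent of $u$ and $t$. But as $t\to\infty$ the first factor keeps rotating, while the second tends to $g_{is}(\tau,1)\ne0$. This is a contradiction.

Hence $\lambda(\eta)=\lambda(0)+\alpha\eta^{2k}+\dots$, with $\alpha>0$ by convexity. If $k\ge2$, the bound $|\lambda(\eta)|\le\lambda(\re\eta)$ fails along $\arg\eta=\pi/k$. So $k=1$. All conclusions of (A) therefore hold for gapped families.

It remains to show that $\lambda_N>\lambda_{N-1}$ implies a gap. We prove by induction on $r$ that a cluster family with an $r$-dimensional span has $\lambda_\F\le\lambda_{r+1}$ at $\eta=0$. A smallest counterexample would be gapped, so Eq.~(\ref{pole}) would apply to it.

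Identify one particle from each block with a single particle. This places $\F$ in the system of $r+1$ particles. For a closed history, the matrix $G$ was block diagonal before the identification, and it keeps the same diagonal blocks afterwards. By Fischer's inequality \cite{Horn}, its determinant does not increase. Passing to orthonormal coordinates for $x(T)$ costs a fixed Jacobian. Thus $R_m^{\F}(0)\le cR_m^{(r+1)}(0)$, and Eq.~(\ref{pole}) gives $\lambda_\F\le\lambda_{r+1}$. This completes (A).

\subsection{Correlation inequality}
We use three known results.
\begin{enumerate}
\item Principal minors of a positive semidefinite matrix obey $\det G_{S\cup S'}\det G_{S\cap S'}\le\det G_S\det G_{S'}$ \cite{Horn}.
\item Let nonnegative functions on the subsets of a finite set obey $f_1(S)f_2(S')\le f_3(S\cup S')f_4(S\cap S')$. Then $\sum f_1\sum f_2\le\sum f_3\sum f_4$ \cite{AD}.
\item A renewal process with gap probabilities $k^{-1-\epsilon}/\zeta(1+\epsilon)$, $0<\epsilon<1$, visits the site $k$ with probability $\mathcal U_k\sim\zeta(1+\epsilon)\,\kappa\,k^{\epsilon-1}$ \cite{Doney}.
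\end{enumerate}

Fix $T$. A lattice configuration $S$ is a set of contacts $(\sigma,t)$ with $t\in\delta\mathbb Z\cap[1,T]$. Let $G_S$ be the covariance matrix of the corresponding vectors $P_\sigma x(t)$, and let $S_\sigma$ be the contacts of the triple $\sigma$. Define
\[
w(S)=\big[\delta^d/\zeta(d)\big]^{|S|}(\det G_S)^{-d/2}\in(0,\infty],\qquad w_0(S)=\prod_\sigma w(S_\sigma).
\]
By result 1, $w\ge w_0$, and both weights satisfy $w(S)w(S')\le w(S\cup S')w(S\cap S')$.

Nearly simultaneous contacts of different triples could dominate $w$, so we truncate it to $w^{(\varrho)}=\min(w,\varrho w_0)$, with $\varrho\ge1$. For $j,j'\ge1$ one has $\min(jj',\varrho^2)\le\min(j,\varrho^2)\min(j',\varrho^2)$. It follows that
\[
w^{(\varrho)}(S)\,w^{(\varrho)}(S')\le w^{(\varrho^2)}(S\cup S')\,w^{(\varrho^2)}(S\cap S').
\]
Let $Z_\F^{\delta,\varrho}$ be the sum of $w^{(\varrho)}$ over configurations with labels in $\F$. Result 2 gives
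\begin{equation}\label{lattice}
Z_\F^{\delta,\varrho}Z_{\F'}^{\delta,\varrho}\le Z_{\F\cup\F'}^{\delta,\varrho^2}Z_{\F\cap\F'}^{\delta,\varrho^2}.
\end{equation}

We now let $\delta\to0$. For one triple, a gap of $k$ sites has weight $k^{-d}/\zeta(d)$. By result 3, the configurations ending at a given site have weight $O(\delta)$, and their total weight is $O(1)$. The continuations that leave the next $j$ sites empty have weight $O(\delta^{-\epsilon}(1+j)^{-\epsilon})$. Summing over the last contact in an interval of length $2\delta_0$, we find that configurations visiting this interval have weight $O(\delta_0^{1-\epsilon})$. The configurations in which two different triples have contacts closer than $\delta_0$ therefore contribute $O(\varrho\,\delta_0^{1-2\epsilon})$, uniformly in $\delta<\delta_0$.

In any other configuration, group consecutive contacts of the same triple into runs. There are at most $1+T/\delta_0$ runs. Contacts inside a run give identical factors to $w$ and $w_0$, so $w/w_0$ is a continuous function of the ends of the runs alone. Summing over the interior of a run of length $u=k\delta$ gives $\delta^d\mathcal U_k/\zeta(d)\sim\delta^2\kappa u^{\epsilon-1}$.

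We obtain a Riemann sum for the truncated weight (\ref{history}). It converges because $\mathcal U_k\le c(1+k)^{\epsilon-1}$. Now take $\delta\to0$, then $\delta_0\to0$, and finally $\varrho\to\infty$ by monotone convergence. Equation (\ref{lattice}) becomes (B).

\subsection{Slope at the threshold}
Start from $C_0=1$ and put $t_0=1$. In Eq.~(\ref{wm}) at $\eta=0$, replace the ratio of traces by $t_m$, and call the sum over histories $S_m(d)$. Near $d_N$ we have $m^{-1}\ln S_m\to\ln\lambda_N(d)$, because $g$ is positive and bounded. Since $\ln(S_m/\kappa^m)$ is convex in $d$, the derivatives converge too.

Introduce $\hat u_i=u_i/t_{i-1}$ and $\hat t_i=t_i/t_{i-1}$. Step $i$ has the weight $\kappa\,\hat u_i^{\epsilon-1}\hat t_i^{-1/2}y_i^d\,d\hat u_i\,d\hat t_i$, where, by Eq.~(\ref{basic}),
\[
y_i=\Big[\frac{D_i}{t_{i-1}^2}\det(1+v_iA_{i-1})\Big]^{-1/4}\le\Big(\frac98\Big)^{1/2}\hat t_i^{-1/4}(1+\hat u_i+\hat t_i)^{-1/2}.
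\]
With brackets denoting the normalized average over histories,
\[
\partial_d\ln S_m=m\kappa'/\kappa+\sum_i\langle\ln\hat u_i\rangle+\sum_i\langle\ln y_i\rangle .
\]

Fix all labels and all times except $u_i$. Since $C_{i-1}\ge t_{i-1}$, the remark after Eq.~(\ref{wm}) shows that the density of $\hat u_i$ is $\hat u^{\epsilon-1}(1+\hat u)^{-nd/2}$ times a nondecreasing function. With $\psi$ the digamma function, this gives
\[
\langle\ln\hat u_i\rangle\ge\psi(\epsilon)-\psi(nd/2-\epsilon)\ge\psi(\epsilon)-\ln N .
\]
At $d_N$ we have $\epsilon<0.028$, so $\kappa'/\kappa+\psi(\epsilon)=1/\epsilon+\psi(1-\epsilon)>1/\epsilon-1$.

If $y_i^d$ is replaced by $y_i^{4/5}$, the total weight of one step is at most
\[
\binom N3\kappa\,\Gamma(\epsilon)\Big(\frac98\Big)^{0.4}\frac{\Gamma(0.3)\,\Gamma(0.1-\epsilon)}{\Gamma(0.4)}<20\binom N3\epsilon<5N,
\]
where we used Eq.~(\ref{count}) and $a_N<N/4$. Jensen's inequality then gives $(d-\frac45)\sum_i\langle\ln y_i\rangle\ge\ln S_m-m\ln5N$. At $d_N$ one has $\ln S_m=o(m)$, and therefore
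\[
\lambda_N'(d_N)\ge\frac1\epsilon-1-\ln N-5\ln5N .
\]
For $N=5$ this is positive because $1/\epsilon>35$. For $N\ge6$ it is positive because $1/\epsilon>2N^2/3$. This proves (C).

\end{document}
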